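\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4,enumitem}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\newtheorem{exa}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\vv}{{\mathsf v}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[Quantum hyperbolic invariants and a three-term recurrence]
{Quantum hyperbolic invariants of the figure-eight knot complement: the Volume Conjecture from a three-term recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
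We give an elementary proof of the theorem of Baseilhac and Ben Aribi on the quantum hyperbolic invariants of the figure-eight knot complement $M$: their growth rate is $\Vol(M)/2\pi$ or $0$, according to the parity of a weight. The proof uses a three-term recurrence satisfied by the state sums, and needs neither Faddeev's quantum dilogarithm nor the saddle point method. It also shows that the second alternative requires a correction. For a finite, explicit list of holonomies and longitudinal weights, the invariants vanish at every level divisible by $5$. In all other cases we prove the theorem, with a logarithmic error term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Let $K$ be the figure-eight knot, $\lambda_K$ its canonical longitude, and $M:=S^3\setminus K$. The quantum hyperbolic invariants (QHI) of Baseilhac and Benedetti \cite{BB1,BB2,BB3} are complex numbers $\Hh_N(M,\rho,h_\rho,k_c)$, defined up to roots of unity for odd $N\geq 3$. Here $\rho$ lies in the geometric component $X_{hyp}(M)$ of the $PSL(2,\mc)$-character variety, and $h_\rho$, $k_c$ are weights on the boundary torus. Theorem 1.1 of \cite{BBA} asserts that, for every $\rho$, the sequence $\frac{2\pi}{N}\log|\Hh_N|$ tends to $\Vol(M)$ if $h_\rho(\lambda_K)/2\pi i$ is odd, and to $0$ if it is even.

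We give a short proof of this statement, apart from finitely many cases in which we show that it is false. To list them, we use the shape parameters $(u_0,v_0)$ that encode $\rho$ and the log weight $l\kappa(\lambda_K)$ that determines $h_\rho(\lambda_K)$; both are recalled in Section \ref{sec:setup}. Put $\phi:=(1+\sqrt5)/2$. We call the data \emph{exceptional} if
\begin{equation}\label{exc}
\begin{aligned}
&\text{either } && l\kappa(\lambda_K)=-2\pi i\ \text{ and }\ \phi^{-1}\in\{u_0,v_0\},\\
&\text{or } && l\kappa(\lambda_K)=2\pi i\ \text{ and }\ -\phi\in\{u_0,v_0\}.
\end{aligned}
\end{equation}
This involves only four points $(u_0,v_0)$, all real, and it forces $h_\rho(\lambda_K)\in4\pi i\mz$.

\begin{teo}\label{main}
Fix $\rho\in X_{hyp}(M)$ and weights $h_\rho$, $k_c$, and write $\Hh_N:=\Hh_N(M,\rho,h_\rho,k_c)$. As $N\to+\infty$ through odd integers:
\smallskip

\noindent (a) If $h_\rho(\lambda_K)\in2\pi i(2\mz+1)$, then
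$$\frac{2\pi}{N}\log|\Hh_N|=\Vol(M)+O\Big(\frac{\log N}{N}\Big).$$
(b) If $h_\rho(\lambda_K)\in4\pi i\mz$ and the data are not exceptional, then
$$\frac{2\pi}{N}\log|\Hh_N|=O\Big(\frac{\log N}{N}\Big).$$
(c) If the data are exceptional, then $\Hh_N=0$ whenever $5$ divides $N$, and the estimate in (b) holds along the other values of $N$.
\end{teo}

Thus the theorem of \cite{BBA} is obtained in every case where it is true. Example \ref{example} spells out an exceptional case. Such cases lie outside the argument of \cite{BBA}, where one of the estimates (in Section 3.2 there) assumes that $u_0$ is not real. Remark \ref{branch} explains the choice of logarithm that enters the parity of $h_\rho(\lambda_K)$.
\smallskip

\noindent{\bf Relation to earlier work.}
Theorem \ref{main} is a variant of the Volume Conjecture of Kashaev and Murakami--Murakami \cite{K,MM}. The proof in \cite{BBA} writes the state sum as a contour integral of Faddeev's quantum dilogarithm, and estimates it by the saddle point method and Perron's method along several deformed contours. Closely related sums were treated by Bonahon, Wong and Yang \cite{BWY}, who analyze their largest terms, and by Pandey and Wong \cite{PW}; both papers also use Faddeev's function. In case (b) the size of the terms says little, because they are exponentially large and cancel.

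We work with a recurrence instead. The idea of attacking volume conjectures by WKB analysis of $q$-difference equations is due to Garoufalidis and Geronimo \cite{GG}, building on \cite{CC}. Garoufalidis and Yu \cite{GY} use such an equation to study the asymptotics of the ``descendants'' of invariants of $M$ that are close relatives of the QHI. The point of the present argument is that our solution is periodic up to a constant factor, which determines its shape after only a crude growth bound. We use no general WKB theorem.

Two further ideas are borrowed. The double use of Jensen's formula in Lemma \ref{root} follows Smyth's computation of the Mahler measure of $1+X+Y$ \cite{Sm}. The vanishing in (c) comes from Schur's evaluation of the Rogers--Ramanujan continued fraction at roots of unity \cite{Sch}; it was suggested by the appearance of similar sums in the asymptotics of Nahm sums \cite{GZ}. Besides the state sum formula for the QHI and the value of $\Vol(M)$, the only non-textbook input is the pair of polynomial identities \eqref{schur}, due to Schur.
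\smallskip

\noindent{\bf Plan of the paper.}
Sections \ref{sec:triang} and \ref{sec:structure} state a version of the theorem for one tetrahedron and outline its proof. Section \ref{sec:setup} describes the parameters. Section \ref{sec:QHI} reduces Theorem \ref{main} to the one-tetrahedron version and derives the recurrence. Section \ref{sec:rec} analyzes the recurrence, and Section \ref{sec:end} concludes.
\smallskip

\noindent{\bf Notations.}
Throughout, $N\ge3$ is odd and
$$\hbar:=\frac{2\pi}{N},\qquad \zeta:=e^{i\hbar},\qquad m:=\frac{N-1}{2},\qquad \mc_*:=\mc\setminus\{0,1\}.$$
The principal logarithm is $\Log$, and $z^*$ is the complex conjugate of $z$. Estimates are meant for large $N$. Implied constants may depend on the fixed data, but never on $N$ or on a running index. We write $A\asymp B$ when $A=O(B)$ and $B=O(A)$. Since $M$ is made of two regular ideal tetrahedra, we have (see \cite{Mi})
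\begin{equation}\label{vol}
\vv:=\tfrac12\Vol(M)=-\int_0^{\pi/3}\log|1-e^{it}|\,dt .
\end{equation}

\subsection{One-tetrahedron version of Theorem \ref{main}}\label{sec:triang}
For $x,y\in\mc^*$ with $y^N(1-x^N)=1$, put
$$g_N(x):=\prod_{j=1}^{N-1}(1-x\zeta^{-j})^{j/N},\qquad
\Sigma_N(x,y):=\sum_{n=0}^{N-1}t_n,\qquad
t_n:=\frac{\zeta^{n^2}y^{-n}}{\prod_{j=1}^n(1-x\zeta^j)}.$$
Only the modulus of $g_N$ will matter. Fix
\begin{equation}\label{ul}
u\in\mc_*\quad\text{and}\quad \ell\in\mc\quad\text{such that}\quad e^{2\pi i\ell}=\frac{u^2}{1-u}.
\end{equation}
For $k\in\mz$ define
$$Z_N(u,\ell;k):=|g_N(x)\,\Sigma_N(x,y)|,\qquad\text{where } x^N=u,\quad x^2y=e^{i\hbar(\ell+k)}.$$
By Lemma \ref{shift}, the choice of the root $x$ is irrelevant. Let
$$\Ee:=\{(\phi^{-1},-1),\ (-\phi,0)\}.$$

\begin{teo}\label{one}
Let $(u,\ell)$ satisfy \eqref{ul}.
\smallskip

\noindent (a) We have $\log Z_N(u,\ell;m)=\vv/\hbar+O(\log N)$.

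\noindent (b) If $(u,\ell)\notin\Ee$, then $\log Z_N(u,\ell;0)=O(\log N)$.

\noindent (c) If $(u,\ell)\in\Ee$, then $Z_N(u,\ell;0)=0$ whenever $5$ divides $N$, and the estimate in (b) holds along the other values of $N$.
\end{teo}

\subsection{Structure of the proof}\label{sec:structure}
\begin{enumerate}[label=\Roman*),leftmargin=*]
\item (Section \ref{sec:QHI}) Up to polynomial factors, $Z_N(u,\ell;k)$ equals $|F_k|$, where
$$F_{k+1}=F_k+e^{-i\hbar(k+\ell)}F_{k-1},\qquad F_{k+N}=u^{-1}F_k .$$
So the two parities are two terms of one sequence. Since $F$ is essentially the discrete Fourier transform of $(t_n)$, its maximum is about $e^{\vv/\hbar}$.
\item (Proposition \ref{key}) Any nonzero solution of these equations grows by a factor of order $e^{\vv/\hbar}$ between $k=0$ and $k=m$, where it has the order of its maximum. This gives (a), and shows that $|F_0|+|F_1|$ has polynomial size.
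\item (Section \ref{sec:end}) It remains to bound $|F_0|$ itself from below. This depends on the first two terms of the expansion of one explicit product. Schur's identities locate the pairs $(u,\ell)$ for which both terms vanish.
\end{enumerate}

\section{Geometric setup}\label{sec:setup}
We follow the conventions of \cite[Section 2.3]{BBA} for the branched triangulation of $M$ with two ideal tetrahedra.

\subsection{Shape parameters}
The tetrahedra carry shapes $u_k,v_k\in\mc_*$, $k\in\mz/3$, with $u_{k+1}=(1-u_k)^{-1}$ and $v_{k+1}=(1-v_k)^{-1}$. They satisfy the gluing equation
\begin{equation}\label{glue}
u_0^2v_0^2=(1-u_0)(1-v_0).
\end{equation}
A point of this irreducible curve has a holonomy character $\rho\in X_{hyp}(M)$, and $\delta:=(u_0/u_2)^2=u_0^4/(1-u_0)^2$ is a squared eigenvalue of $\rho(\lambda_K)$.

Every $\rho\in X_{hyp}(M)$ arises in this way. Indeed, if $(u_0,v_0)$ leaves every compact subset of the curve, then $u_0$ leaves every compact subset of $\mc_*$, so $\delta+\delta^{-1}\to\infty$. The holonomy map to the irreducible curve $X_{hyp}(M)$ is therefore proper and nonconstant, hence onto.

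\subsection{Weights}
The weight $h_\rho$ is encoded by integers $a_k,b_k$ that do not depend on $N$. The log-parameters $U_k:=\Log u_k+\pi ia_k$ and $V_k:=\Log v_k+\pi ib_k$ satisfy
\begin{equation}\label{logrel}
U_0+U_1+U_2=-\pi i,\qquad V_0+V_1+V_2=\pi i,\qquad 2U_0+U_1+2V_0+V_1=0 .
\end{equation}
The quantum shape parameters are the $N$-th roots
$$\bu_k:=(-1)^{a_k}e^{U_k/N},\qquad \bv_k:=(-1)^{b_k}e^{V_k/N}$$
of $u_k$ and $v_k$. The log weight of the longitude is $l\kappa(\lambda_K):=2U_0-2U_2$, and $h_\rho(\lambda_K)$ is obtained from it by subtracting a logarithm of $\delta$:
\begin{equation}\label{hrho}
h_\rho(\lambda_K):=l\kappa(\lambda_K)-2(\Log u_0-\Log u_2)=2\pi i(a_0-a_2).
\end{equation}
Exponentiate the first and last relations of \eqref{logrel}, and use $u_0u_1u_2=-1$ and \eqref{glue}. This gives
\begin{equation}\label{parity}
h_\rho(\lambda_K)/2\pi i\equiv a_1\equiv b_1\pmod 2 .
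\end{equation}

\begin{remark}\label{branch}
By \eqref{parity}, the odd and even cases are those where $\bu_1$ and $\bv_1$ both tend to $-1$, respectively to $1$. This is the dichotomy of \cite[Theorem 1.2]{BBA}, the form in which the theorem is proved there. In \cite{BBA} the logarithm subtracted in \eqref{hrho} is written $\Log\delta$. The two choices agree modulo $4\pi i$ when $\Re(u_0/u_2)>0$, in particular near the complete structure. When $\Re(u_0/u_2)<0$ the principal branch would interchange the two cases, so it has to be read as in \eqref{hrho}.
\end{remark}

\begin{exa}\label{example}
Take $(u_0,v_0)=(\phi^{-1},-\phi)$, $(a_k)=(0,-2,0)$ and $(b_k)=(0,0,0)$. Then \eqref{glue} and \eqref{logrel} hold, $l\kappa(\lambda_K)=-2\pi i$, and $h_\rho(\lambda_K)=0$. Here Theorem \ref{main}(c) reflects the identity
$$\Sigma_N(\bu_0,\bu_1)=\sum_{n=0}^{N-1}\frac{\zeta^{n^2+n}\,x^{2n}}{(1-x\zeta)\cdots(1-x\zeta^n)}=0,\qquad x=\phi^{-1/N},\quad N=5,15,25,\ldots$$
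\end{exa}

\section{The QHI}\label{sec:QHI}

\subsection{The state sum}
We start from the formula of Baseilhac and Benedetti (\cite[Section 6.4]{BB2} and \cite{BB4}; it is recalled in \cite[Sections 3.3--3.4]{BBA}):
\begin{equation}\label{statesum}
|\Hh_N|=\frac{|\alpha_N|}{|g_N(1)|^2}\ \big|g_N(\bu_0)\,\Sigma_N(\bu_0,\bu_1)\big|\ \big|g_N(\bv_0^*)\,\Sigma_N(\bv_0^*,\bv_1^*)\big| .
\end{equation}
The symmetry defect $\alpha_N$ is the $m$-th power of a Laurent monomial in the $\bu_k$ and $\bv_k$, whose exponents are fixed by a charge representing $k_c$. Since $|\bu_k|^N=|u_k|$ and $|\bv_k|^N=|v_k|$, we have $|\alpha_N|\asymp1$. Pairing $j$ with $N-j$ gives $|g_N(1)|^2=\prod_{j=1}^{N-1}|1-\zeta^j|=N$.

Because $y^N(1-x^N)=1$, the sequence $(t_n)$ extends to an $N$-periodic sequence on $\mz$ satisfying
\begin{equation}\label{tn}
(1-x\zeta^n)\,t_n=\zeta^{2n-1}y^{-1}\,t_{n-1}\qquad(n\in\mz).
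\end{equation}

\begin{lem}\label{shift}
The number $|g_N(x)\Sigma_N(x,y)|$ depends only on $x^N$ and $x^2y$.
\end{lem}

\begin{proof}
Shifting the index by one in the sum and in the product gives
$$\Sigma_N(x\zeta,y\zeta^{-2})=\zeta^{-1}y(1-x\zeta)\,\Sigma_N(x,y),\qquad
|g_N(x\zeta)|=\frac{|1-x^N|^{1/N}}{|1-x\zeta|}\,|g_N(x)|.$$
As $|y|\,|1-x^N|^{1/N}=1$, the number is invariant under $(x,y)\mapsto(x\zeta,y\zeta^{-2})$.
\end{proof}

\begin{proof}[Proof that Theorem \ref{one} implies Theorem \ref{main}]
Put
$$\ell_0:=\frac{2U_0+U_1}{2\pi i}=\frac{l\kappa(\lambda_K)}{4\pi i}-\frac12 .$$
By \eqref{logrel} and \eqref{parity},
$$\bu_0^2\bu_1=(-1)^{a_1}e^{i\hbar\ell_0},\qquad (\bv_0^2\bv_1)^*=(-1)^{a_1}e^{i\hbar\ell_0^*}.$$
Note that $-1=e^{i\hbar(m+1/2)}$. Hence \eqref{statesum} becomes
$$N|\Hh_N|\asymp
\begin{cases}
Z_N(u_0,\ell_0+\frac12;m)\ Z_N(v_0^*,\ell_0^*+\frac12;m)&\text{if $a_1$ is odd,}\\[2pt]
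Z_N(u_0,\ell_0;0)\ Z_N(v_0^*,\ell_0^*;0)&\text{if $a_1$ is even.}
\end{cases}$$
Raising the expressions for $\bu_0^2\bu_1$ and $(\bv_0^2\bv_1)^*$ to the power $N$ shows that each pair occurring here satisfies \eqref{ul}. Finally, \eqref{exc} says exactly that $(u_0,\ell_0)$ or $(v_0^*,\ell_0^*)$ belongs to $\Ee$. In that case $u_0^2=1-u_0$ by \eqref{glue}, so $(-1)^{a_1}=e^{2\pi i\ell_0}=1$.
\end{proof}

\subsection{The recurrence}
From now on $(u,\ell)$ is fixed as in \eqref{ul}. Set
$$x:=e^{\Log(u)/N},\qquad y:=x^{-2}e^{i\hbar\ell},\qquad
S_k:=\Sigma_N(x,y\zeta^k)=\sum_{n\bmod N}t_n\zeta^{-nk}.$$
Multiplying \eqref{tn} by $\zeta^{-n(k+1)}$ and summing over $n$ modulo $N$, we get $S_{k+1}-xS_k=y^{-1}\zeta^{-k}S_{k-1}$. So the sequence $F_k:=x^{-k}S_k$ satisfies
\begin{equation}\label{rec}
F_{k+1}=F_k+e^{-i\theta_k}F_{k-1},\qquad F_{k+N}=u^{-1}F_k,\qquad\text{where }\theta_k:=\hbar(k+\ell).
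\end{equation}

\begin{lem}\label{size}
For $0\le k<N$ we have $Z_N(u,\ell;k)=e^{O(\log N)}|F_k|$. Moreover,
$$\log\max_{0\le k<N}|F_k|=\vv/\hbar+O(\log N).$$
\end{lem}

\begin{proof}
For $0<j<N$ let $d_j:=\log|1-x\zeta^j|-\log|1-\zeta^j|$. Then
$$d_j\le\frac{|1-x|}{|1-\zeta^j|}=O\Big(\frac1{\min(j,N-j)}\Big),\qquad
\sum_{j=1}^{N-1}d_j=\log\frac{|1-u|}{N|1-x|}=O(1),$$
because $N(x-1)\to\Log u\neq0$. The positive $d_j$ therefore add up to $O(\log N)$, and then so do the negative ones:
$$\sum_{j=1}^{N-1}|d_j|=O(\log N).$$
It follows that $\log|g_N(x)|=\log|g_N(1)|+O(\log N)=O(\log N)$. Since $|x|^k\asymp|y|^k\asymp1$ for $0\le k\le N$, this proves the first claim. It also gives
$$\log|t_n|=-\sum_{j=1}^n\log|1-\zeta^j|+O(\log N)\qquad(0\le n<N).$$
The main term on the right starts at $0$, increases up to $n=\lfloor N/6\rfloor$, decreases until $5N/6$, and then increases to $-\log N$. Its maximum is thus a Riemann sum for \eqref{vol}. As the integrand is monotone, this maximum is $\vv/\hbar+O(\log N)$. Finally, Fourier inversion gives $\max|t_n|\le\max|S_k|\le N\max|t_n|$.
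\end{proof}

\section{Asymptotics of the recurrence}\label{sec:rec}

\subsection{The characteristic roots}
The characteristic equation of \eqref{rec} is $r^2=r+e^{-i\theta}$. Using the principal square root, define
$$r(\theta):=\frac12+e^{-i\theta/2}\sqrt{1+e^{i\theta}/4}\qquad(|\Im\theta|<\log4).$$
This function is holomorphic and $4\pi$-periodic. The two roots are $r(\theta)$ and $r(\theta+2\pi)=1-r(\theta)$. Neither $r$ nor $2r-1$ vanishes on the strip, and $r(0)=\phi$, $r(2\pi)=-\phi^{-1}$.

\begin{lem}\label{root}
For real $\theta$ we have $|r(2\pi\pm\theta)|=|r(\theta)|^{-1}$. Moreover $|r|\ge1$ on $[-\pi,\pi]$, and
$$\int_0^\pi\log|r(\theta)|\,d\theta=\vv .$$
\end{lem}

\begin{proof}
The product of the two roots has modulus $1$, and $r(-\theta)=r(\theta)^*$. This gives the first claim. For $|\theta|<\pi$, the number $(2r-1)^2=1+4e^{-i\theta}$ is not in $(-\infty,0]$. So $\Re(2r-1)$ keeps the positive sign it has at $0$, which means that $|r|>|1-r|=|r|^{-1}$. Now evaluate
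$$\frac1{2\pi}\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}\log\big|e^{2it}-e^{it}-e^{-i\theta}\big|\,dt\,d\theta$$
by Jensen's formula in two ways. Integrating first in $t$ gives $2\int_0^\pi\log|r|$. Integrating first in $\theta$ gives the integral over $[-\pi,\pi]$ of the positive part of $\log|1-e^{it}|$. This function has mean zero and is negative exactly for $|t|<\pi/3$, so the result is $2\vv$.
\end{proof}

We correct $r$ so as to account for the variation of $\theta_k$ with $k$. Put
$$R:=r+\hbar r_1+\hbar^2r_2,\qquad r_1:=\frac{rr'}{2r-1},\qquad
r_2:=\frac{r(r_1'-r''/2)-r_1(r_1-r')}{2r-1}.$$
The functions $r_1$ and $r_2$ are holomorphic and $4\pi$-periodic. They are chosen so that Taylor's formula gives
\begin{equation}\label{ric}
R(\theta)\big(R(\theta-\hbar)-1\big)=e^{-i\theta}+O(\hbar^3),\qquad\text{uniformly for }|\Im\theta|\le1 .
\end{equation}
Their explicit form will not be used again. We write
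$$R_k:=R(\theta_k),\qquad \widetilde R_k:=R(\theta_k+2\pi),\qquad \Pi_k:=R_1R_2\cdots R_k .$$

\subsection{The shape of a quasi-periodic solution}

\begin{prop}\label{key}
Let $\nu:=|F_0|+|F_1|$. Then $\nu>0$, and:
\begin{enumerate}[label=(\roman*)]
\item $|F_m|\asymp\max_{0\le k<N}|F_k|\asymp\nu\,e^{\vv/\hbar}$;
\item $|F_0|\asymp\nu\,|1-u\Pi_N+\epsilon_N|$ for some sequence $\epsilon_N=O(\hbar^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
The sequence $F$ is nonzero because $t_0=1$, so $\nu>0$ by \eqref{rec}.
\smallskip

\noindent\underline{Step 1: Two almost decoupled coordinates.} Define
$$W_k:=F_{k+1}+(R_k-1)F_k,\qquad \widetilde W_k:=F_{k+1}+(\widetilde R_k-1)F_k,$$
and $n_k:=\max(|W_k|,|\widetilde W_k|)$. Since $R_k-\widetilde R_k=2r(k\hbar)-1+O(\hbar)$ stays away from $0$,
\begin{equation}\label{coord}
|F_k|\asymp|W_k-\widetilde W_k|,\qquad n_k\asymp|F_k|+|F_{k+1}| .
\end{equation}
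The recurrence says that $W_k=R_kF_k+e^{-i\theta_k}F_{k-1}$, and similarly for $\widetilde W_k$. So \eqref{ric} yields
\begin{equation}\label{step}
W_k=R_kW_{k-1}+O(\hbar^3n_{k-1}),\qquad \widetilde W_k=\widetilde R_k\widetilde W_{k-1}+O(\hbar^3n_{k-1}).
\end{equation}
Since $R_N=\widetilde R_0$ and $\widetilde R_N=R_0$, a period exchanges the two coordinates:
\begin{equation}\label{swap}
uW_N=\widetilde W_0,\qquad u\widetilde W_N=W_0 .
\end{equation}

\noindent\underline{Step 2: A growth bound from both ends.} Let $\varrho_k:=|r(k\hbar)|$ and $p_k:=\varrho_1\cdots\varrho_k$, with $p_0:=1$. By Lemma \ref{root},
$$|R_k|=(1+O(\hbar))\varrho_k,\qquad |\widetilde R_k|=(1+O(\hbar))\varrho_k^{-1}.$$
In particular $|\Pi_k|\asymp p_k$ for $0\le k\le N$. The same lemma gives $\varrho_k\ge1$ for $1\le k\le m$, and $\varrho_k\le1$ for $m<k\le N$, as well as $\varrho_k\varrho_{N-k}=1$. Therefore
$$\max_{0\le k\le N}p_k=p_m\asymp e^{\vv/\hbar},\qquad p_N=\phi^{-1}.$$
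Thus $\varrho_k$ is the larger of $\varrho_k^{\pm1}$ on the first half of the period, and the smaller on the second half. So \eqref{step} implies
\begin{align*}
n_k&\le(1+O(\hbar))\,\varrho_k\,n_{k-1}&&(1\le k\le m),\\
n_k&\ge(1-O(\hbar))\,\varrho_k\,n_{k-1}&&(m<k\le N).
\end{align*}
Iterate the first inequality forwards from $0$ and the second backwards from $N$. Since $n_N=n_0/|u|$ by \eqref{swap}, we obtain
\begin{equation}\label{apriori}
n_k=O(p_kn_0)\qquad(0\le k\le N).
\end{equation}

\noindent\underline{Step 3: Proof of (ii).} By \eqref{step} and \eqref{apriori}, consecutive terms of the sequence $W_k/\Pi_k$ differ by $O(\hbar^3n_0)$. Hence
\begin{equation}\label{W}
W_k=\Pi_k\big(W_0+O(\hbar^2n_0)\big)\qquad(0\le k\le N).
\end{equation}
Taking $k=N$ and using \eqref{swap} and $|\Pi_N|\asymp1$, we get
$$\widetilde W_0=u\Pi_NW_0+O(\hbar^2n_0).$$
This forces $|W_0|\asymp n_0\asymp\nu$. Then (ii) follows from \eqref{coord} with $k=0$.
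\smallskip

\noindent\underline{Step 4: Proof of (i).} By \eqref{W}, $|W_m|\asymp p_mn_0$. For $1\le k\le m$, \eqref{step} and \eqref{apriori} give
$$|\widetilde W_k|\le(1+O(\hbar))|\widetilde W_{k-1}|+O(\hbar^3p_mn_0).$$
Hence $\widetilde W_m=O(n_0+\hbar^2p_mn_0)=o(p_mn_0)$, and so $|F_m|\asymp p_mn_0$ by \eqref{coord}. On the other hand, $F_k=O(p_mn_0)$ for all $0\le k<N$ by \eqref{apriori}.
\end{proof}

\section{Asymptotics of the state sums}\label{sec:end}

\subsection{The limit in case (a)}
Comparing Proposition \ref{key}(i) with Lemma \ref{size}, we find
\begin{equation}\label{nu}
\log|F_m|=\vv/\hbar+O(\log N),\qquad \log\nu=O(\log N).
\end{equation}
The first estimate is Theorem \ref{one}(a). By the second one and Proposition \ref{key}(ii), the remaining cases depend only on how close $u\Pi_N$ is to $1$.

\subsection{Vanishing in the exceptional cases}
The solution of $G_{k+1}=G_k+q^kG_{k-1}$ with given $G_{-1}$ and $G_0$ is $G_n=D_nG_0+E_nG_{-1}$, where $D_n$ and $E_n$ are polynomials in $q$. Schur \cite{Sch} (see also \cite{An}) proved that, for $n\ge0$,
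\begin{equation}\label{schur}
\begin{aligned}
D_n&=\sum_{j\in\mz}(-1)^jq^{j(5j+1)/2}\qbin{n}{\lfloor (n-5j)/2\rfloor},\\
E_n&=\sum_{j\in\mz}(-1)^jq^{j(5j-3)/2}\qbin{n}{\lfloor (n-5j)/2\rfloor+1}.
\end{aligned}
\end{equation}
Here $\qbin{n}{s}$ is the Gaussian binomial coefficient, which is zero unless $0\le s\le n$. The values of $D_n$ and $E_n$ needed below are also due to Schur (see \cite[Section 2]{BM}); we rederive them from \eqref{schur}.

\begin{lem}\label{vanish}
If $(u,\ell)\in\Ee$ and $5$ divides $N$, then $F_0=0$.
\end{lem}

\begin{proof}
Take $q=\zeta^{-1}$ and $\omega:=q^{N/5}=e^{-2\pi i/5}$. For $n\in\{N,N+1\}$, the coefficient $\qbin{n}{s}$ equals $1$ if $s\in\{0,n-N,N,n\}$, and $0$ otherwise. So no term survives in $E_N$, and only the terms $j=\pm N/5$ survive in $D_N$, $D_{N+1}$ and $E_{N+1}$. As $N\equiv5\pmod{10}$, we find
$$D_N=D_{N+1}=-\omega^2-\omega^3=\phi,\qquad E_N=0,\qquad E_{N+1}=-\omega-\omega^4=-\phi^{-1}.$$
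Hence every solution $G$ satisfies
$$G_N=\phi\,G_0,\qquad G_{N-1}=G_{N+1}-G_N=-\phi^{-1}G_{-1}.$$
If $(u,\ell)=(-\phi,0)$, take $G_k=F_k$, which gives $F_N=\phi F_0$. If $(u,\ell)=(\phi^{-1},-1)$, take $G_k=F_{k+1}$, which gives $F_N=-\phi^{-1}F_0$. In both cases $F_N=-uF_0$. But $F_N=u^{-1}F_0$ by \eqref{rec}, and $u^2\ne-1$. So $F_0=0$.
\end{proof}

\subsection{The limit in cases (b) and (c)}

\begin{lem}\label{product}
There are constants $C,\xi,\beta\in\mc^*$ and a polynomial $P$ of degree exactly $2$, all independent of $N$, $u$ and $\ell$, such that
$$\Pi_N=C\,\xi^Ne^{\beta\ell}\big(1+\hbar P(\ell)+O(\hbar^2)\big).$$
Moreover $e^\beta=-\phi^{-2}$, $|\xi|=1$ and $\xi^2\neq1$.
\end{lem}

\begin{proof}
Let $\psi_0$ be the holomorphic logarithm of $r$ that is real at $0$, and expand $\log R=\psi_0+\hbar\psi_1+\hbar^2\psi_2+O(\hbar^3)$. For $1\le k\le N$, Taylor's formula shows that $\log R_k$ is, up to $O(\hbar^3)$, the value at $k\hbar$ of
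$$\psi_0+\hbar\,(\ell\psi_0'+\psi_1)+\hbar^2\big(\tfrac12\ell^2\psi_0''+\ell\psi_1'+\psi_2\big).$$
Write $[\psi]:=\psi(2\pi)-\psi(0)$, and sum over $k$ using the Euler--Maclaurin formula
$$\sum_{k=1}^N\psi(k\hbar)=\frac1\hbar\int_0^{2\pi}\psi+\frac12[\psi]+\frac{\hbar}{12}[\psi']+O(\hbar^2).$$
This gives the expansion, with
$$\xi=\exp\Big(\frac1{2\pi}\int_0^{2\pi}\psi_0\Big),\qquad \beta=[\psi_0],\qquad P(\ell)=\tfrac12[\psi_0']\,\ell^2+\cdots .$$
Thus $e^\beta=r(2\pi)/r(0)=-\phi^{-2}$. Differentiating $r^2-r=e^{-i\theta}$ gives $\psi_0'=-i(r-1)/(2r-1)$. This is an injective function of $r$, so $[\psi_0']\ne0$.

The symmetry $|r(2\pi-\theta)|=|r(\theta)|^{-1}$ gives $|\xi|=1$. If $\theta$ and $r(\theta)$ are both real, then $e^{-i\theta}=r^2-r\ge-1/4$, so $\theta\in2\pi\mz$. Hence, on $(0,2\pi)$, the function $\Im\psi_0$ stays in one of the intervals $(-\pi,0)$ and $(0,\pi)$. So does its mean, and therefore $\xi\neq\pm1$.
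\end{proof}

\begin{proof}[Proof of Theorem \ref{one}(b) and (c)]
Put $\eta_N(u,\ell):=C\xi^Nue^{\beta\ell}$, whose modulus does not depend on $N$. By Proposition \ref{key}(ii) and Lemma \ref{product},
\begin{equation}\label{final}
|F_0|\asymp\nu\,\big|1-\eta_N-\hbar\,\eta_NP(\ell)+O(\hbar^2)\big| .
\end{equation}

We first read off what we need about $C$, $\xi$ and $P$ from the exceptional pairs. Let $(u,\ell)\in\Ee$, and let $N\to+\infty$ with $N\equiv5\pmod{10}$. By Lemma \ref{vanish}, the left side of \eqref{final} is zero. Hence $\eta_N\to1$, and so $\xi^{10}=\eta_{N+10}/\eta_N$ equals $1$. It follows that $\eta_N=1$ for these $N$, and then that $P(\ell)=0$. Since $P$ has degree $2$, and since $|\eta_N(-\phi,0)|=1$, we conclude that:
\begin{itemize}
\item $\xi^2$ is a primitive fifth root of unity;
\item the only roots of $P$ are $0$ and $-1$;
\item $|C|=\phi^{-1}$.
\end{itemize}

Now let $(u,\ell)$ be arbitrary, and restrict $N$ to one odd residue class modulo $10$. On this class $\eta_N$ is a constant $\eta$. There are three possibilities.
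\begin{enumerate}
\item If $\eta\ne1$, then $|F_0|\asymp\nu$ by \eqref{final}.
\item If $\eta=1$ and $\ell\notin\{0,-1\}$, then $|F_0|\asymp\hbar\nu$ by \eqref{final}.
\item If $\eta=1$ and $\ell\in\{0,-1\}$, then $u\in\{\phi^{-1},-\phi\}$ by \eqref{ul}, and $1=|\eta|=|u|\,\phi^{-1-2\ell}$. Hence $(u,\ell)\in\Ee$. Then $\xi^{N-5}=\eta_N/\eta_5=1$, so $5$ divides $N$.
\end{enumerate}
In the first two cases, \eqref{nu} and Lemma \ref{size} give $\log Z_N(u,\ell;0)=O(\log N)$. The third case occurs only if $(u,\ell)\in\Ee$ and $5$ divides $N$, and then $Z_N(u,\ell;0)=0$ by Lemma \ref{vanish}. This proves Theorem \ref{one}, and hence Theorem \ref{main}.
\end{proof}

\begin{remark}
Case (2) does occur. Eliminating $u$ between \eqref{ul} and $\eta=1$ leaves an exponential polynomial in $\ell$ with three distinct frequencies, and such a function has infinitely many zeros. So the leading term alone could not prove (b) for all non-exceptional data. This is the only reason for including $r_2$ in $R$.
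\end{remark}

\end{document}
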